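\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Decimation and majority rule are well defined at the critical point
of the Dyson-Ising ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Ising chain with couplings $|x-y|^{-\alpha}$, $1<\alpha\le 2$,
Kennedy showed that the first step of decimation and of majority rule exists
at criticality, provided the model is altered so that the nearest neighbor
coupling dwarfs the others. We remove this proviso. At all inverse
temperatures up to and strictly beyond the critical one, majority rule and
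any given number of decimation steps produce a translation invariant,
absolutely summable interaction. For decimation of every other spin we find
the exact threshold at which the Gibbs property is lost. The main tool is an
extension of the Ding-Song-Sun inequality to arbitrary pair interactions
between arbitrary finite spins. It also shows that majority rule on the
triangular lattice gives a Gibbs measure at the critical point.
\end{abstract}

\section{Introduction}

The subject of this paper is the Ising chain with Hamiltonian
\begin{equation}
H=-\sum_{x<y}J(y-x)\,\s_x\s_y,\qquad J(1)=\gamma,\qquad
J(r)=\epsilon\, r^{-\alpha}\quad(r\ge2),
\label{ham}
\end{equation}
and weight $e^{-\beta H}$. Here $\gamma,\epsilon>0$ and $1<\alpha\le2$.
The Dyson model is the case $\gamma=\epsilon=1$. For summable couplings
$K\ge0$, let $m(K)$ be the magnetization in the plus state, and let
$\beta_c(K)=\sup\{\beta:m(\beta K)=0\}$. That $\beta_c(J)$ is finite is due
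to Dyson \cite{dyson} for $\alpha<2$ and to Fr\"ohlich and Spencer \cite{fs}
for $\alpha=2$. We write $\beta_D$ for the critical point of the Dyson model.

Divide $\Z$ into blocks $B_i=\{bi,\dots,bi+b-1\}$. Decimation gives $B_i$
the block spin $s_i=\s_{bi}$. Majority rule gives it the sign of
$\sum_{x\in B_i}\s_x$, with ties broken by independent fair coins. We say
that the renormalization group (RG) map is \emph{defined} if there is a
translation invariant interaction $\Phi$ with
\begin{equation}
\sum_{W\ni0}\|\Phi_W\|_\infty<\infty
\label{summable}
\end{equation}
such that, for every Gibbs measure of the original model, the law of the
block spins is a Gibbs measure for $\Phi$. A weaker property is that this law
is \emph{quasilocal}: its single site conditional probabilities have
continuous, strictly positive versions. A quasilocal measure is Gibbs for
some absolutely summable interaction \cite{kozlov}, but that interaction
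cannot always be taken translation invariant \cite{barbieri}.

Van Enter, Fern\'andez and Sokal \cite{efs} showed that quasilocality fails
in many examples. Near a critical point there are few positive results.
Haller and Kennedy \cite{hk} treated two transformations of planar Ising
models. Transformations of long range chains with $\alpha>2$ were studied by
Redig and Wang \cite{rw}. For the Dyson model, van Enter and Le Ny \cite{el}
proved that decimation with $b=2$ destroys quasilocality at low temperature.
The closest work to ours is that of Kennedy \cite{kennedy}, who introduced
the family \eqref{ham}. By a fixed point argument he constructed the
renormalized Hamiltonian for both transformations when $b=2$ and
$\beta\epsilon$ is small. The critical points reached in this way have
$\gamma/\epsilon$ very large, so the critical Dyson model is not among them.

Our main result needs no small parameter. Its only hypothesis is that $J$ is
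nonincreasing.

\begin{theorem}\label{main}
Let $1<\alpha\le2$ and $\gamma\ge2^{-\alpha}\epsilon$. Put
\begin{align}
K(r)&=J\bigl(r+\lfloor r/(b-1)\rfloor\bigr)
 &&\text{for decimation with any } b\ge2,\label{kdec}\\
K(r)&=J(br-b+1)&&\text{for majority rule with } b=2 \text{ or } 3.\label{kmaj}
\end{align}
Then $\beta_c(K)>\beta_c(J)$, and the RG map is defined for all
$\beta<\beta_c(K)$.
\end{theorem}

Since $n$ decimation steps amount to one step with blocks of size $b^n$,
every iterate of decimation is defined in a neighborhood of the critical
point. For $b=2$ we obtain the whole phase diagram, and it does not involve
$\gamma$.

\begin{theorem}\label{sharp}
Consider decimation with $b=2$ and any $\gamma,\epsilon>0$. If
$\beta\epsilon<2^\alpha\beta_D$, the RG map is defined. If
$\beta\epsilon>2^\alpha\beta_D$, no Gibbs measure has a quasilocal image. If
$\beta\epsilon=2^\alpha\beta_D$, the images are all quasilocal for
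$\alpha<2$, and none is for $\alpha=2$.
\end{theorem}

The method has two further consequences for majority rule. The second
concerns the transformation of Niemeijer and van Leeuwen \cite{nvl}.

\begin{theorem}\label{extra}
(a) If $\alpha=2$ and $\beta\epsilon<2$, majority rule is defined for every
block size $b$ and every $\gamma>0$.

(b) For the nearest neighbor Ising model on the triangular lattice, majority
rule on three site triangular blocks gives a quasilocal measure for all
$\beta\le\beta_c$.
\end{theorem}

Here is the idea for $b=2$ or $3$. Once the block spins are fixed, majority
rule allows at most one dissenting spin in each block. This constraint is not
ferromagnetic, so the usual correlation inequalities say nothing about it. We
regard each block as a single spin with $b+1$ states. We then prove that in
\emph{any} system with pair interactions, disagreements spread no better than
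in a certain Ising ferromagnet (Theorem \ref{compare}). In our case that
ferromagnet has the couplings \eqref{kmaj}. These are weaker than the
original ones because the blocks are $b$ sites apart.

For ferromagnetic Ising spins, Theorem \ref{compare} is the inequality of
Ding, Song and Sun \cite{dss}, which would suffice for decimation. We borrow
their double induction and their way of splitting a field into a zero and an
infinite field. What is new is a coupling step that uses no monotonicity.
The recent extensions \cite{abbd,ho} of their inequality concern continuous
ferromagnets. Our theorem can also be viewed as a version of disagreement
percolation \cite{bm} in which the Ising model replaces independent
percolation.

Some things are not proved here. We do not treat iterates of majority rule,
or majority rule with $b\ge4$ when $\alpha<2$. Also, \cite{kennedy} retains
two advantages where it applies. It gives summable coefficients in the basis
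of spin products, which is stronger than \eqref{summable}. And for majority
rule with $\alpha<2$ it covers points deep in the ordered phase (small
$\beta\epsilon$, arbitrarily large $\beta\gamma$) that Theorem \ref{main}
does not.

We use the Griffiths, FKG and GHS inequalities freely. We also use
sharpness of the phase transition \cite{abf,dt}: if $K\ge0$ is summable and
translation invariant with $\beta_c(K)>1$, then the zero field model with
couplings $K$ has finite susceptibility. In the proofs $\beta$ is absorbed
into the couplings.

\section{Proof of existence of the RG map}

We begin with the comparison inequality. Let $V$ be a finite set, and let
each $v\in V$ carry a finite nonempty state space $\Omega_v$. For each pair
$\{v,w\}$, let $\Psi_{vw}$ be a real function on $\Omega_v\times\Omega_w$
and $K_{vw}$ a number such that
\begin{equation}
|\Psi_{vw}(a,c)-\Psi_{vw}(a',c)-\Psi_{vw}(a,c')+\Psi_{vw}(a',c')|\le4K_{vw}
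\label{cross}
\end{equation}
for all $a,a',c,c'$. Given real functions $g_v$ on $\Omega_v$, let $\mu_g$
be the probability measure proportional to
\[
\exp\Bigl(\sum_{\{v,w\}}\Psi_{vw}(\omega_v,\omega_w)+\sum_vg_v(\omega_v)\Bigr).
\]
For $h\in[0,\infty)^V$, let $m_o(h)$ be the mean of $\xi_o$ in the Ising
model on $V$ with weight
$\exp(\sum_{\{v,w\}} K_{vw}\xi_v\xi_w+\sum_v h_v\xi_v)$. We write
$\osc=\max-\min$.

\begin{theorem}\label{compare}
If $\osc(g_v-g'_v)\le4h_v$ for all $v$, there is a coupling of $\mu_g$ and
$\mu_{g'}$ such that $P(\omega_o\ne\omega'_o)\le m_o(h)$ for every $o\in V$.
\end{theorem}

\noindent{\bf Proof:}
We use induction on $|V|$ and, for fixed $|V|$, on the number of nonzero
$h_v$. If $h=0$ the two measures are equal. Otherwise fix $v$ with $h_v>0$.
Let $m^0_o$ and $m^\infty_o$ be the values of $m_o$ when $h_v$ is replaced
by $0$ and by $+\infty$, and put $\theta=m^0_v$. Since $e^{h_v\xi_v}$ is
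proportional to $1+(e^{2h_v}-1)1_{\{\xi_v=1\}}$,
\begin{equation}
m_o(h)=\frac{m^0_o+x\,m^\infty_o}{1+x},\qquad
x=\frac{1+\theta}{2}\,(e^{2h_v}-1).
\label{split}
\end{equation}
We look for a matching decomposition of $\mu_g$ and $\mu_{g'}$.

Let $D=g_v-g_v'$ and $t\in[\min D,\max D]$. Let $\mu_t$ and $\mu'_t$ be
obtained from $\mu_g$ and $\mu_{g'}$ by replacing both $g_v$ and $g'_v$ by
$\min(g_v,g_v'+t)$. By induction they have a coupling with
$P(\omega_o\ne\omega'_o)\le m^0_o$ for all $o$. In particular, their
marginals at $v$ are within total variation distance $\theta$. The functions
\[
\phi=e^{(D-t)_+}-1,\qquad \phi'=e^{(t-D)_+}-1
\]
of $\omega_v$ are nonnegative and have disjoint supports, and
\begin{equation}
\mu_g=\frac{(1+\phi)\,\mu_t}{1+\mu_t(\phi)},\qquad
\mu_{g'}=\frac{(1+\phi')\,\mu'_t}{1+\mu'_t(\phi')}.
\label{mix}
\end{equation}
At $t=\min D$ we have $\phi'=0$, and at $t=\max D$ we have $\phi=0$. By
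continuity we may choose $t$ so that $\mu_t(\phi)=\mu_t'(\phi')$. Call this
common value $y$.

We claim that $y\le x$. Assume $y>0$. Then $\lambda=\max D-t$ and
$\lambda'=t-\min D$ are positive, and $\lambda+\lambda'\le4h_v$. The function
$1/(e^\lambda-1)$ is convex and decreasing, so
\[
\frac{2y}{e^{2h_v}-1}\le\frac{y}{e^{\lambda}-1}+\frac{y}{e^{\lambda'}-1}
\le\mu_t(\phi>0)+\mu'_t(\phi'>0)\le1+\theta .
\]
The last step uses the disjointness of the supports. This proves the claim.

Now couple the two sides of \eqref{mix}. With probability $1/(1+y)$ use the
coupling of $\mu_t$ and $\mu'_t$. With probability $y/(1+y)$ we must couple
$\phi\mu_t/y$ with $\phi'\mu_t'/y$. To do so, first sample their values
$a,a'$ at $v$ independently. The conditional measures on $V\setminus\{v\}$
have single site terms $g_w+\Psi_{vw}(a,\cdot)$ and
$g'_w+\Psi_{vw}(a',\cdot)$. By \eqref{cross}, the difference of these has
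oscillation at most $4(h_w+K_{vw})$. Induction on $|V|$ therefore gives a
coupling with $P(\omega_o\neq\omega_o')\le m_o^\infty$ for $o\ne v$. The same
bound holds for $o=v$ because $m_v^\infty=1$. Altogether
\[
P(\omega_o\ne\omega_o')\le\frac{m_o^0+y\,m_o^\infty}{1+y}.
\]
Since $m_o^0\le m_o^\infty$ and $y\le x$, this is at most \eqref{split}.
\qed

\medskip

We return to RG transformations. For the moment the lattice is arbitrary, the
blocks $B_i$ are translates of one another, and the couplings $J_{xy}$ are
summable and translation invariant. Given $\s$, the block spins are
independent with probabilities $k(\s_{B_i};s_i)$. We assume that
$k(-\s;-s)=k(\s;s)$. Change variables by setting
\[
\s_x=s_iu_x\quad(x\in B_i),
\]
and write $u_i$ for the configuration $(u_x)_{x\in B_i}$. From now on a
variable $u_i$ always refers to a whole block, except in explicit sums over
bonds. It takes values in $\Omega=\{u:k(u;+1)>0\}$, whatever $s_i$ is. The
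formal joint weight of $(s,u)$ is
\begin{equation}
\prod_ip(u_i)\,\exp\Bigl(\sum_{\{i,j\}}s_is_jQ_{ij}(u_i,u_j)\Bigr),\qquad
Q_{ij}=\sum_{x\in B_i,\,y\in B_j}J_{xy}u_xu_y .
\label{weight}
\end{equation}
Here $p$ is the probability on $\Omega$ proportional to $k(u;+1)$ times the
Boltzmann factor of the bonds inside a block.

In \eqref{weight} we allow each $s_i$ to be any number in $[-1,1]$. Setting
$s_i=0$ decouples block $i$. We write $s_\Lambda$ for $s$ set to zero outside
$\Lambda$, and $s^0$ for $s$ with the sign of $s_0$ reversed. For finite
$\Lambda$, let $E_\Lambda$ be the expectation over $u_i$, $i\in\Lambda$, with
the weight \eqref{weight} and all other variables fixed. For finitely
supported $s$, let $F(s)$ be the logarithm of the sum of \eqref{weight} over
$u$. Thus $-F(s_\Lambda)$ is the finite volume renormalized Hamiltonian, and
$F(0)=0$. Finally let
\[
X=\sum_{j\ne0}s_jQ_{0j}(u_0,u_j).
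\]

Suppose each block is partitioned into \emph{cells} in such a way that
$k(u;+1)$ is a product of functions of single cells. Cells with only one
allowed configuration are discarded. We say that summable couplings $K_{vw}$
between the remaining cells \emph{dominate} the transformation if
\eqref{cross} holds for
\[
\Psi_{vw}=\sum_{x\in v,\,y\in w}J_{xy}u_xu_y .
\]
A factor $s_is_j\in[-1,1]$ preserves \eqref{cross}. So Theorem \ref{compare}
applies to $E_\Lambda$ for every $s$. The variables outside $\Lambda$
contribute only single cell terms.

\begin{theorem}\label{quasi}
Suppose $K$ dominates the transformation, and the plus state of the Ising
model with couplings $K$ has zero magnetization at every cell. Then
\[
R(s)=\lim_\Lambda\exp\bigl(F(s^0_\Lambda)-F(s_\Lambda)\bigr)
\]
exists and is continuous and positive. The image $\nu$ of any Gibbs measure
satisfies $\nu(s_0\mid s_j,\,j\ne0)=1/(1+R(s))$, and so is quasilocal.
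\end{theorem}

\noindent{\bf Proof:}
For $\Lambda\ni0$ let $R_\Lambda=E_\Lambda e^{-2s_0X}$. This is the ratio of
the partition functions in $\Lambda$ for $s^0$ and for $s$. Let
$\delta_\Lambda$ be the largest change in $R_\Lambda$ that can be caused by
changing $s$ and $u$ outside $\Lambda$. We show that $\delta_\Lambda\to0$.

Such a change alters the term at the cell $v$ by a function of oscillation at
most $4h^\Lambda_v$. Here $h_v^\Lambda$ is the sum of $|J_{xy}|$ over $x\in v$
and $y$ outside the blocks of $\Lambda$. For each $v$ it tends to $0$. Fix a
finite set $\Gamma$ of cells containing $o$. By the Griffiths inequalities,
$m_o(h^\Lambda)$ is at most the magnetization at $o$ in $\Gamma$ with plus
boundary condition and additional field $h^\Lambda$. Letting first $\Lambda$
and then $\Gamma$ grow gives $m_o(h^\Lambda)\to0$. By Theorem \ref{compare},
the probability of a disagreement at any fixed cell tends to $0$. Since
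$e^{-2s_0X}$ is a uniform limit of local functions, $\delta_\Lambda\to0$.

For $\Lambda'\supset\Lambda$ we have $R_{\Lambda'}=E_{\Lambda'}R_\Lambda$.
Hence $R_\Lambda$ converges uniformly to a continuous function $R$ of $s$
alone, with $|\log R|\le2\|X\|_\infty$. Taking $s=0$ outside $\Lambda$ gives
the stated formula for $R$.

By the DLR equations, the conditional probability of $s_0$ given the other
block spins and the $u_j$, $j\notin\Lambda$, is $1/(1+R_\Lambda)$. Average
over these $u_j$ and let $\Lambda$ grow.
\qed

\medskip

We now specialize to $\Z$ and construct the interaction. The usual
telescoping over intervals \cite{kozlov,rw} is not summable when
$\alpha\le2$, so we expand in sparse sets instead. This requires bounds on
mixed differences of $F$ of high order.

\begin{theorem}\label{exist}
Let $J$ be as in \eqref{ham}. Suppose the cells are indexed by $\Z$ and the
transformation is dominated by a translation invariant $K$ with
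$\beta_c(K)>1$. Then the RG map is defined.
\end{theorem}

By a \emph{coordinate} we mean one of the variables $s_i$ or $u_i$. For a
coordinate $q$, let $T_q$ be the operator that resets it, $s_i$ to $0$ and
$u_i$ to a fixed element of $\Omega$. Let $\Delta_q=1-T_q$. For a set $A$ of
coordinates, $T_A$ and $\Delta_A$ are the corresponding products. When
$\Delta_A$ acts on a function of $s$ alone, we identify $s_i$ with $i$. All
norms are supremum norms, taken over finitely supported $s$.

Put $\eta=(\alpha-1)/4$ and $\rho(r)=(1+|r|)^{-\alpha}$. Let $w(A)$ be the
minimum of
\[
\prod_{\text{edges }xy}(1+|x-y|)^\eta
\]
over all finite trees with vertices in $\Z$ whose vertex set includes $0$
and the sites of $A$.

\begin{lemma}\label{diff}
Under the hypotheses of Theorem \ref{exist}, for every $n$,
\[
\sum_{A\ni0,\ |A|\le n+1}w(A)\,\|\Delta_AF\|<\infty .
\]
\end{lemma}

\noindent{\bf Proof:}
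We use block dynamics, in the spirit of Aizenman and Holley \cite{ah}. Fix a
finite $\Lambda\ni0$ and set $s=0$ outside it. No constant below depends on
$\Lambda$. Constants $C$ are also independent of the integer $L$ chosen
later, while constants $C'$ may depend on $L$ and $n$.

Let $I$ range over the intervals of $L$ consecutive block sites that meet
$\Lambda$. Abbreviate $E_{I\cap\Lambda}$ to $E_I$, and let $\pi_I$ be its
probability vector on $\Omega^{I\cap\Lambda}$. Define
\[
f_t=\exp\Bigl(t\sum_I(E_I-1)\Bigr)X .
\]
For each $s$ this is the evolution under a finite, irreducible, reversible
Markov chain. So $f_t\to E_\Lambda X$ as $t\to\infty$.

\smallskip
\emph{Commutators.} Let $A$ be a set of at most $2n$ coordinates. Say that
$I$ \emph{hits} $A$ if $u_z\in A$ for some $z\in I$. In that case
$\Delta_AE_If=0$. Otherwise the product rule gives
\[
\Delta_AE_If-E_I\Delta_Af=\sum_{\emptyset\ne D\subset A}\
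\sum_{\omega\in\Omega^{I\cap\Lambda}}(\Delta_D\pi_I)(\omega)\,
(T_D\Delta_{A\setminus D}f)(\omega).
\]
We claim that the term indexed by $D$ is bounded by
\begin{equation}
\sum_{z\in I\cap\Lambda}c_I(D,z)\,\|\Delta_{(A\setminus D)\cup\{u_z\}}f\|,
\label{comm}
\end{equation}
where
\[
c_I(\{u_x\},z)=C\sum_{y\in I}\rho(x-y)G(y,z),\qquad
c_I(D,z)=C'\prod_{x\text{ a site of }D}\rho(x-z)\quad\text{for other }D .
\]
Here $G(y,z)$ is the two point function of the $K$ model, summed over the
cells of blocks $y$ and $z$. By sharpness, $\sup_z\sum_yG(y,z)<\infty$.

To prove the claim, note that any function $g$ satisfies
\begin{equation}
|g(\omega)-g(\omega')|\le2\sum_{z:\,\omega_z\ne\omega'_z}\|\Delta_{u_z}g\| .
\label{lip}
\end{equation}
Changing $u_x$, with $x\notin I$, alters the single cell terms in block $y$
by $O(\rho(x-y))$. The GHS and Griffiths inequalities give
$m_o(h)\le\sum_vh_v\langle\xi_o\xi_v\rangle$, with the correlations taken in
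infinite volume and zero field. So for $D=\{u_x\}$ the claim follows from
Theorem \ref{compare} and \eqref{lip}.

For other $D$, the vector $\Delta_D\pi_I$ has total mass zero, so by
\eqref{lip} it is enough to bound its entries. Now $\pi_I$ is a function of
the vector of energies of the configurations $\omega$, and this function has
bounded derivatives of every order. Each site $x\notin I$ contributes a
separate additive term to the energies, of size at most $C'\rho(x-z)$ for
any $z\in I$. Hence the differences at $x$ produce a factor $C'\rho(x-z)$. A
difference in $s_x$ with $x\in I$ costs at most a factor $2$, and then
$\rho(x-z)\ge L^{-\alpha}$. This proves the claim.

\smallskip
\emph{Evolution.} Let $\ell_A$ be the number of intervals that hit $A$. It
is at least $L$ if $A$ contains a $u$ coordinate. The intervals that do not
hit $A$ generate a semigroup which contracts the supremum norm. Duhamel's
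formula therefore gives
\begin{equation}
\|\Delta_Af_t\|\le e^{-\ell_At}\|\Delta_AX\|
+\int_0^te^{-\ell_A(t-\tau)}S_A(\tau)\,d\tau .
\label{duhamel}
\end{equation}
Here $S_A(\tau)$ is the sum of \eqref{comm}, with $f=f_\tau$, over the $I$
that do not hit $A$ and the nonempty $D\subset A$.

For $2a+d\le2n$, let $N_{a,d}(t)$ be the sum of $w(A)\|\Delta_Af_t\|$ over
the sets $A$ with $a$ coordinates of type $s$ and $d$ of type $u$. Since
$\|Q_{0j}\|\le C\rho(j)$, the initial values $N_{a,d}(0)$ are bounded. Put
$\tilde A=(A\setminus D)\cup\{u_z\}$. Attaching the sites of $D$ to $z$
shows that
\[
w(A)\le w(\tilde A)\prod_{x\text{ a site of }D}(1+|x-z|)^\eta .
\]
We sum $w(A)S_A$ over the sets $A$ of type $(a,d)$ by first fixing
$\tilde A$ and $u_z\in\tilde A$, and then summing over $I$ and $D$.

If $D=\{u_x\}$, then $\tilde A$ is again of type $(a,d)$. At most
$\min(L,|x-y|)\le L^{1-2\eta}|x-y|^{2\eta}$ intervals contain $y$ but not
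$x$. For $y,z\in I$ we have $1+|x-z|\le L(1+|x-y|)$. Hence
\[
\sum_{I\ni z}\sum_{x\notin I}c_I(\{u_x\},z)(1+|x-z|)^\eta
\le CL^{1-\eta}\sum_yG(y,z)\sum_r\rho(r)(1+|r|)^{3\eta}\le CL^{1-\eta},
\]
because $3\eta<\alpha-1$. For every other $D$, the type $(a',d')$ of
$\tilde A$ satisfies $d'\ge1$ and $2a'+d'<2a+d$, and the sum over $I$ and
$D$ is at most $C'$. Let $M_{a,d}$ be the sum of the $N_{a',d'}$ over these
lower types. We have shown that
\[
\sum_{A\text{ of type }(a,d)}w(A)S_A\le d\,CL^{1-\eta}N_{a,d}+C'M_{a,d}.
\]

Choose $L$ so that $2nCL^{1-\eta}\le L/2$. For $d\ge1$, sum \eqref{duhamel}
with the weights $w(A)$ and integrate over a finite time interval $[0,T]$.
This gives
\[
\int_0^TN_{a,d}\le\frac{N_{a,d}(0)}{L}+\frac12\int_0^TN_{a,d}
+\frac{C'}{L}\int_0^TM_{a,d}.
\]
By induction on $2a+d$, we get $\int_0^\infty N_{a,d}\le C'$ whenever
$d\ge1$. For $d=0$, \eqref{duhamel} then gives
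$N_{a,0}(t)\le N_{a,0}(0)+C'\int_0^\infty M_{a,0}\le C'$. Letting
$t\to\infty$,
\[
\sum_{A\subset\Lambda,\ |A|\le n}w(A)\,\|\Delta_AE_\Lambda X\|\le C' .
\]

Finally, $\partial F/\partial s_0=E_\Lambda X$. So for $A\ni0$ and $s$
supported in $\Lambda$ we have
$|\Delta_AF(s)|\le\|\Delta_{A\setminus\{0\}}E_\Lambda X\|$. Also
$w(A)=w(A\setminus\{0\})$. The lemma follows by monotone convergence as
$\Lambda\uparrow\Z$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{exist}:}
Choose $n$ with $\eta(n+1)\ge2$. Let $\gap(A)$ be the smallest distance
between two points of $A$. Suppose $0\in A$ and $|A|=n+1$. Any tree through
$A$ has a closed tour that uses each edge twice, and this tour splits into
$n+1$ paths between distinct points of $A$. Hence
$w(A)^2\ge(1+\gap A)^{\eta(n+1)}$, and so
\begin{equation}
w(A)\ge1+\gap A .
\label{gap}
\end{equation}

For finitely supported $s$, removing the spins from left to right gives
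\[
F(s)=\sum_{y_0}(\Delta_{A_0}F)(s_{U_0}),\qquad A_0=\{y_0\},\quad
U_0=[y_0,\infty).
\]
We expand each term recursively. Given $A_j\subset U_j$, order the points of
$U_j\setminus A_j$ by increasing distance from $A_j$, breaking ties from left
to right. For such a point $y_{j+1}$, let $A_{j+1}=A_j\cup\{y_{j+1}\}$. Let
$U_{j+1}$ consist of $A_{j+1}$ and the points of $U_j\setminus A_j$ that
precede $y_{j+1}$. Restoring the spins in this order gives
\[
(\Delta_{A_j}F)(s_{U_j})=(\Delta_{A_j}F)(s_{A_j})
+\sum_{y_{j+1}}(\Delta_{A_{j+1}}F)(s_{U_{j+1}}).
\]
After $n$ steps, $F(s)$ is a sum of terms $(\Delta_{A_j}F)(s_W)$. Here
$W=A_j$ if $j<n$, and $W=U_n$ if $j=n$. Define $-\Phi_W$ to be the sum of the
terms with a given $W$. The construction commutes with translations.

Let $d_j=\dist(y_j,A_{j-1})$. Every point of $U_j$ is within distance $d_j$
of $A_{j-1}$, so $d_1\ge d_2\ge\dots\ge d_n$. It follows that
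$\gap A_n=d_n$ and $|U_n|\le n(2d_n+1)$. By \eqref{gap}, every term with
$y_0=0$ has $|W|\le2n\,w(A_j)$. A given set $A$ comes from at most $(n+1)!$
sequences $(y_0,\dots,y_j)$. Translating each term so that $y_0=0$, we find
\[
\sum_{W\ni0}\|\Phi_W\|\le2n\,(n+1)!\sum_{A\ni0,\ |A|\le n+1}
w(A)\|\Delta_AF\|<\infty
\]
by Lemma \ref{diff}.

Since $F(s_\Lambda)=-\sum_W\Phi_W(s_\Lambda)$, dominated convergence shows
that the function $R$ of Theorem \ref{quasi} is
\[
R(s)=\exp\sum_{W\ni0}\bigl(\Phi_W(s)-\Phi_W(s^0)\bigr).
\]
So $\nu$ has the single site conditional probabilities prescribed by $\Phi$.
By \cite[Theorem 1.33]{georgii}, it is a Gibbs measure for $\Phi$.
\qed

\subsection{Decimation}

Take the cells to be single sites. The sites in $b\Z$ have only one allowed
value of $u$ and are discarded. List the others in increasing order as $x_v$,
$v\in\Z$. Condition \eqref{cross} holds with $K_{vw}=J(|x_v-x_w|)$. Among any
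$b-1$ consecutive steps of the sequence $x_v$, one jumps over a site of
$b\Z$. Hence
\[
x_{v+r}-x_v\ge r+\lfloor r/(b-1)\rfloor .
\]
If $J$ is nonincreasing, \eqref{kdec} therefore dominates the transformation.
Theorem \ref{exist} gives the existence statement of Theorem \ref{main} for
decimation.

For $b=2$ we have $x_{v+r}-x_v=2r$, so monotonicity is not needed. With
$\beta$ restored, the dominating couplings are
$\beta\epsilon\,2^{-\alpha}r^{-\alpha}$. This is the Dyson model at inverse
temperature $\beta\epsilon\,2^{-\alpha}$, and the first assertion of
Theorem \ref{sharp} follows. For $\alpha<2$ the magnetization of the Dyson
model vanishes at $\beta_D$ \cite{ads}. So Theorem \ref{quasi} gives
quasilocality at the threshold.

\subsection{Majority rule}

Now each block is a single cell, and $\Omega$ consists of the configurations
with at most $b/2$ minus signs. Write the difference of two elements of
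$\Omega$ as $2d$. Then \eqref{cross} says that
\begin{equation}
\Bigl|\sum_{x\in B_i,\,y\in B_j}d_x\,J_{xy}\,d'_y\Bigr|\le K_{ij}
\label{dJd}
\end{equation}
for all such $d$ and $d'$.

Let $b=2$ or $3$. Up to sign, a nonzero $d$ is either a unit vector $e_x$ or
a difference $e_x-e_{x'}$. Let $j-i=r>0$, and consider $d=e_x-e_{x'}$ and
$d'=e_y-e_{y'}$. We may assume that $x'<x<y<y'$. The sum in \eqref{dJd} is
\[
\bigl[J(y-x)-J(y'-x)\bigr]-\bigl[J(y-x')-J(y'-x')\bigr].
\]
The distance between the two blocks is $br-b+1$. Since $J$ is nonincreasing,
both brackets lie in $[0,J(br-b+1)]$. This remains true if the terms
containing $x'$ or $y'$ are absent. So \eqref{kmaj} dominates the
transformation, and Theorem \ref{exist} gives the existence statement of
Theorem \ref{main} for majority rule.

\medskip
\noindent{\bf Proof of Theorem \ref{extra}:}
(a) For any $b$ we have $|\sum_xd_x|\le b/2$. Between blocks $i$ and $i+r$,
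every coupling equals $\beta\epsilon(br)^{-2}+O(r^{-3})$. So \eqref{dJd}
holds with
\[
K(r)=\frac{\beta\epsilon}{4r^2}+\frac{C}{r^3}
\]
for some $C$. Aizenman, Chayes, Chayes and Newman \cite{accn} proved that
$m(K)=0$ whenever $\lim r^2K(r)\le1/2$. (Their Potts normalization of the
couplings is twice ours.) If $\beta\epsilon<2$, this applies to $\lambda K$
for some $\lambda>1$. Thus $\beta_c(K)>1$, and Theorem \ref{exist} applies.

(b) Use coordinates in which the nearest neighbors of the origin are
$\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. The blocks are the translates of
$B=\{(0,0),(1,0),(0,1)\}$ by the lattice generated by $(1,1)$ and $(2,-1)$.
They again form a triangular lattice, and only adjacent blocks interact.
Exactly two bonds join $B$ to $B+(1,1)$, namely those from $x=(1,0)$ and
$x'=(0,1)$ to $y=(1,1)$. By symmetry, every adjacent pair of blocks looks the
same. The sum in \eqref{dJd} is $\beta(d_x+d_{x'})d'_y$, which has modulus at
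most $\beta$. So the transformation is dominated by the triangular Ising
model at the \emph{same} inverse temperature. The magnetization of that model
vanishes for $\beta\le\beta_c$ \cite{baxter}, and Theorem \ref{quasi}
applies.
\qed

\medskip

By \cite{accn}, the chain with $\alpha=2$ is ordered when $\beta\epsilon>1$
and $\beta\gamma$ is large enough. So the region in part (a) contains
critical points.

\section{Proof that the critical point is included}

To finish the proof of Theorem \ref{main} we must show that
$\beta_c(K)>\beta_c(J)$. Both \eqref{kdec} and \eqref{kmaj} satisfy $K\le J$.
As $r\to\infty$, the ratio $K(r)/J(r)$ tends to $(1-1/b)^\alpha$ in the first
case and to $b^{-\alpha}$ in the second. So the next proposition applies.
Strict inequalities of this kind are classical for short range models
\cite{bgk}. Here the Griffiths inequalities are enough.

\begin{proposition}
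Let $J>0$ be summable and nonincreasing, with $\beta_c(J)<\infty$. Suppose
$0\le K\le J$, and $K(r)\le\theta J(r)$ for all $r\ge r_0$, where
$\theta<1$. Then $\beta_c(K)>\beta_c(J)$.
\end{proposition}

\noindent{\bf Proof:}
Rescale so that $\beta_c(J)=1$. Put
\[
a=\frac{(1-\theta)J(2r_0)}{2r_0},\qquad a'=\tfrac12\log\cosh2a .
\]
Choose $\delta>0$ so small that $2\delta J(1)\le a'$ and
$(1+\delta)\theta+(1-\theta)/2\le1-\delta$.

Start from the couplings $(1-\delta)J(r)$ for $r<r_0$ and $(1+\delta)K(r)$
for $r\ge r_0$, in a finite volume with plus boundary condition. For each
pair $x<y$ that meets the volume and has $y-x<r_0$, add an auxiliary spin
coupled with strength $a$ to $x$ and to $y$. Summing out this spin adds $a'$
to the bond $xy$. The resulting couplings are at least $(1+\delta)K$.

Instead of summing it out, we can force the auxiliary spin to equal
$\s_{y+r_0}$. By the Griffiths inequalities this can only raise the
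magnetization. Its effect is to add $a$ to the bonds from $x$ and from $y$ to
$y+r_0$. These bonds have lengths $r\in[r_0,2r_0)$, and each bond is used at
most $r_0$ times. So the total added to a bond is at most
$(1-\theta)J(r)/2$, and all couplings are now at most $(1-\delta)J$. In the
infinite volume limit we obtain
$m((1+\delta)K)\le m((1-\delta)J)=0$.
\qed

\section{Proof of sharpness for decimation}

The magnetization of the Dyson model is positive for $\beta>\beta_D$. When
$\alpha=2$ it is also positive at $\beta_D$ \cite{accn}. So the negative
assertions of Theorem \ref{sharp} follow from the next proposition. The
argument is that of van Enter and Le Ny \cite{el}, who stated the result for
the Dyson model at low temperature. We include it because we need the precise
hypothesis.

\begin{proposition}
Let $J$ be as in \eqref{ham}, let $b=2$, and put $K(r)=J(2r)$. If $m(K)>0$,
no Gibbs measure has a quasilocal image under decimation.
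\end{proposition}

\noindent{\bf Proof:}
Given the block spins, the odd spins form an Ising chain with couplings $K$
and field $h_x(s)=\sum_jJ(|x-2j|)s_j$. Put
\[
Y=\sum_{x\text{ odd}}J(|x|)\s_x,\qquad Z(s)=\sum_{j\ne0}J(2|j|)s_j .
\]
Let $\Gamma$ be a finite set of odd sites. Condition on the $s_j$ with
$j\ne0$ and on the odd spins $\tau$ outside $\Gamma$. By the DLR equations,
the odds of $s_0=-1$ against $s_0=+1$ are
\begin{equation}
e^{-2Z(s)}\,\langle e^{-2Y}\rangle^\tau_{\Gamma,h(s)},
\label{odds}
\end{equation}
where $h(s)$ is computed with $s_0=+1$.

Let $\mu^\pm$ be the plus and minus states of the odd chain in zero field,
and put $q^\pm=\mu^\pm(e^{-2Y})$. The function $e^{-2Y}$ is strictly
decreasing in each spin and $m(K)>0$, so $q^+<q^-$.

For the alternating configuration $s_j=(-1)^j$, the terms $j$ and $x-j$ in
$h_x$ cancel, and the field vanishes. Let $s^{N,\pm}$ be alternating for
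$|j|\le N$ and equal to $\pm1$ elsewhere. Then
\[
\pm h_x(s^{N,\pm})\ge\tilde h_x:=2J(1)\,1_{\{|x|>2N+1\}} .
\]
In a constant nonzero field the Gibbs measure is unique \cite{ruelle}.
Changing the field at finitely many sites preserves uniqueness. So the field
$\tilde h$ has a unique Gibbs measure. It is the limit of both the plus and
the minus boundary conditions, and it dominates $\mu^+$.

Fix $N$ and $\delta>0$. By the FKG inequality, for $\Gamma$ large enough and
all $\tau$,
\[
\langle e^{-2Y}\rangle^\tau_{\Gamma,h(s^{N,+})}
\le\langle e^{-2Y}\rangle^-_{\Gamma,\tilde h}\le q^++\delta .
\]
For this $\Gamma$, the expression \eqref{odds} is continuous in $s$,
uniformly in $\tau$. Now average the conditional probabilities over $\tau$.
On a cylinder neighborhood of $s^{N,+}$, the odds under the decimated measure
are almost surely at most $e^{-2Z(s)}(q^++2\delta)$.

Cylinders have positive probability. So a continuous version of the odds
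would be at most $e^{-2Z(s^{N,+})}q^+$ at $s^{N,+}$. In the same way it would
be at least $e^{-2Z(s^{N,-})}q^-$ at $s^{N,-}$. Both configurations converge
to the alternating one as $N\to\infty$, and $Z$ is continuous. This
contradicts $q^+<q^-$.
\qed

\begin{thebibliography}{99}

\bibitem{abbd} O. Abdelghani, R. Bauerschmidt, T. Bodineau, B. Dagallier,
The Ding-Song-Sun inequality for a class of even ferromagnets,
arXiv:2609.08980 (2026).

\bibitem{abf} M. Aizenman, D. J. Barsky, R. Fern\'andez, The phase transition
in a general class of Ising-type models is sharp, J. Stat. Phys. 47 (1987),
343--374.

\bibitem{accn} M. Aizenman, J. T. Chayes, L. Chayes, C. M. Newman,
Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and
Potts models, J. Stat. Phys. 50 (1988), 1--40.

\bibitem{ads} M. Aizenman, H. Duminil-Copin, V. Sidoravicius, Random currents
and continuity of Ising model's spontaneous magnetization, Commun. Math.
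Phys. 334 (2015), 719--742.

\bibitem{ah} M. Aizenman, R. Holley, Rapid convergence to equilibrium of
stochastic Ising models in the Dobrushin Shlosman regime, in
\emph{Percolation Theory and Ergodic Theory of Infinite Particle Systems},
Springer, 1987.

\bibitem{barbieri} S. Barbieri, R. G\'omez, B. Marcus, T. Meyerovitch,
S. Taati, Gibbsian representations of continuous specifications: the theorems
of Kozlov and Sullivan revisited, arXiv:2001.03880 (2020).

\bibitem{baxter} R. J. Baxter, \emph{Exactly Solved Models in Statistical
Mechanics}, Academic Press, 1982.

\bibitem{bm} J. van den Berg, C. Maes, Disagreement percolation in the study
of Markov fields, Ann. Probab. 22 (1994), 749--763.

\bibitem{bgk} C. E. Bezuidenhout, G. R. Grimmett, H. Kesten, Strict
inequality for critical values of Potts models and random-cluster processes,
Commun. Math. Phys. 158 (1993), 1--16.

\bibitem{dss} J. Ding, J. Song, R. Sun, A new correlation inequality for
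Ising models with external fields, Probab. Theory Relat. Fields 186 (2023),
477--492.

\bibitem{dt} H. Duminil-Copin, V. Tassion, A new proof of the sharpness of
the phase transition for Bernoulli percolation and the Ising model, Commun.
Math. Phys. 343 (2016), 725--745.

\bibitem{dyson} F. J. Dyson, Existence of a phase-transition in a
one-dimensional Ising ferromagnet, Commun. Math. Phys. 12 (1969), 91--107.

\bibitem{efs} A. C. D. van Enter, R. Fern\'andez, A. D. Sokal, Regularity
properties and pathologies of position-space renormalization-group
transformations, J. Stat. Phys. 72 (1993), 879--1167.

\bibitem{el} A. C. D. van Enter, A. Le Ny, Decimation of the Dyson-Ising
ferromagnet, Stochastic Process. Appl. 127 (2017), 3776--3791.

\bibitem{fs} J. Fr\"ohlich, T. Spencer, The phase transition in the
one-dimensional Ising model with $1/r^2$ interaction energy, Commun. Math.
Phys. 84 (1982), 87--101.

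\bibitem{georgii} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions},
2nd ed., de Gruyter, 2011.

\bibitem{hk} K. Haller, T. Kennedy, Absence of renormalization group
pathologies near the critical temperature. Two examples, J. Stat. Phys. 85
(1996), 607--637.

\bibitem{ho} F.-H. Ho, The Ding-Song-Sun inequality via a maximum principle,
arXiv:2609.10528 (2026).

\bibitem{kennedy} T. Kennedy, Absence of renormalization group pathologies in
some critical Dyson-Ising ferromagnets, arXiv:2006.11429 (2020).

\bibitem{kozlov} O. K. Kozlov, Gibbs description of a system of random
variables, Probl. Inf. Transm. 10 (1974), 258--265.

\bibitem{nvl} Th. Niemeijer, J. M. J. van Leeuwen, Wilson theory for spin
systems on a triangular lattice, Phys. Rev. Lett. 31 (1973), 1411--1414.

\bibitem{rw} F. Redig, F. Wang, Transformations of one-dimensional Gibbs
measures with infinite range interaction, arXiv:1002.4796 (2010).

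\bibitem{ruelle} D. Ruelle, On the use of ``small external fields'' in the
problem of symmetry breakdown in statistical mechanics, Ann. Phys. 69 (1972),
364--374.

\end{thebibliography}

\end{document}
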